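\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A commutator approach to the stability of strong topological invariants in a mobility gap}
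\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stoiber proved that the distribution of the strong topological invariant of a random Hamiltonian varies continuously under deformations that preserve a fractional moments bound, in every dimension and every Altland-Zirnbauer class. His argument relies on the spectral localizer and its skew variants. We give a short, self-contained proof that uses no finite-volume or trace formula. The invariant is read off from the eigenvalues of the commutator of the flattened Hamiltonian with the Dirac phase. A Schur test shows that this compact operator is norm-continuous in probability, and one Kramers argument covers all $\ZM_2$-valued cases.
\end{abstract}

\section{Introduction}

The periodic table assigns to an insulator of free fermions a strong invariant in $\ZM$ or $\ZM_2$, according to its dimension and symmetry class \cite{AZ,Kitaev}. For a disordered Hamiltonian $h$ this invariant is an index of a Fredholm operator $F$, built from $\sgn(h)$ and the phase of a Dirac operator \cite{BES,GS16}. The construction still works when disorder fills the spectral gap with localized states. Its stability is then no longer automatic, because $\sgn(h)$, and with it $F$, need not depend norm-continuously on $h$.

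For integer invariants one can fall back on trace formulas \cite{BES,PLB,PSbook,Shapiro}. For the $\ZM_2$-invariant of class AII in two dimensions, Bols, Schenker and Shapiro \cite{BSS} showed independence of the Fermi energy within a mobility gap. A result for all classes and dimensions was obtained by Stoiber \cite{St}, and our purpose is to give an elementary proof of it.

Throughout, $\Ll\subset\RM^d$ is a Delone set and $(\Omega,\PM)$ is a probability space with expectation $\EM$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $K_{xy}=\langle x|K|y\rangle$ for the matrix-valued entries of an operator $K$ on $\ell^2(\Ll)\otimes\CM^n$. As in \cite{St}, localization is expressed by a bound of Aizenman-Molchanov type \cite{AM}.

\begin{definition}
\label{def:mbg}
A measurable family $h=(h_\omega)_{\omega\in\Omega}$ of bounded self-adjoint operators on $\ell^2(\Ll)\otimes\CM^n$ has a mobility gap in the open interval $\Delta$ if there are $\nu\in(0,1)$ and constants $a_k(\delta)$, for $k\in\NM$ and small $\delta>0$, such that
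\begin{equation}
\label{eq:fm}
\EM\,\norm{((h-\zeta)^{-1})_{xy}}^\nu\;\leq\; a_k(\delta)\,\langle x-y\rangle^{-k}
\end{equation}
for all $x,y\in\Ll$ and all non-real $\zeta$ with $\dist(\zeta,\Spec(h)\setminus\Delta)>\delta$.
\end{definition}

The following is \cite[Theorem 1.1]{St}. The invariant $\Ind_\sigma(F)$ is recalled in Section~\ref{sec:index}.

\begin{theorem}
\label{th:main}
Let $h(t)=(h_\omega(t))_{\omega\in\Omega}$ be measurable families of self-adjoint operators on $\ell^2(\Ll)\otimes\CM^n$, indexed by the points $t$ of a metric space $T$. Assume:
\begin{enumerate}
\item[(i)] $\sup_{t,\omega,x,y}\,\langle x-y\rangle^k\norm{h_\omega(t)_{xy}}<\infty$ for every $k\in\NM$.
\item[(ii)] Each map $t\mapsto h(t)_{xy}\in L^2(\Omega,M_n(\CM))$ is continuous.
\item[(iii)] All $h(t)$ have a mobility gap in the same interval $\Delta\ni0$, with the same $\nu$ and $a_k(\delta)$.
\item[(iv)] For each $t$, almost surely $\Ker(h_\omega(t))=\{0\}$.
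\item[(v)] For each $t$, almost surely $h_\omega(t)$ has the symmetries of a fixed Altland-Zirnbauer class $\sigma$.
\end{enumerate}
Let $F_\omega(t)$ be the Fredholm operator associated with $\sgn(h_\omega(t))$. Then for every $t_0\in T$
\begin{equation}
\label{eq:main}
\lim_{t\to t_0}\PM\big(\Ind_\sigma(F_\omega(t))\neq\Ind_\sigma(F_\omega(t_0))\big)\;=\;0 .
\end{equation}
In particular, $t\mapsto\PM(\Ind_\sigma(F_\omega(t))=q)$ is continuous for every $q\in\ZM$, respectively $q\in\ZM_2$.
\end{theorem}

If the invariant is almost surely constant in $\omega$ for each $t$, its almost sure value is therefore locally constant in $t$. The second result of \cite{St}, which concerns interfaces, is not treated here.

The proof in \cite{St} computes the index with the spectral localizer \cite{LS} and the skew localizers of \cite{DS21}. These require a bounded commutator with an unbounded Dirac operator, which is arranged by a high-moment expansion and a rescaling controlled by the Helffer-Sj\"ostrand calculus. We need none of these tools, since we work only with the Dirac phase $S$. Section~\ref{sec:stab} shows that the invariant is a locally constant function of the compact operator $[\sgn(h),S]$. Section~\ref{sec:mbg} shows that this operator is norm-continuous in probability.

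The algebra behind the first step is that of a pair of projections, due to Avron, Seiler and Simon \cite{ASS}. The closest earlier work is by Katsura and Koma \cite{KK}. They express all strong invariants through eigenvalue multiplicities of a compact operator, verify the pairing and Kramers degeneracy of the other eigenvalues class by class, and deduce stability from the continuity of eigenvalues. Their treatment of the localization regime assumes a deterministic resolvent bound at the Fermi energy rather than \eqref{eq:fm}; see \cite{BSS} for a discussion of that assumption. Kramers arguments for the operators $F$ are also in \cite{GS16}, and Drouot, Shapiro and Zhu \cite[Proposition 2]{DSZ} give a quantitative stability statement for odd time-reversal symmetry and trace class commutators. Section~\ref{sec:stab} is a version of these arguments, arranged so that all classes are handled together.

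In the second step, Lemma~\ref{lem:decay} is a standard estimate \cite{AG}. It is also used in \cite{St}, as is the strong continuity of the band-flattening. The new point is that the two halves can be joined directly by Lemma~\ref{lem:comm}, an elementary substitute for the Schatten norm estimates of \cite{BES,AG,PLB}.

\section{Index pairings and their symmetries}
\label{sec:index}

We use the definitions of \cite[Sections 2 and 5]{St}, which are based on \cite{GS16}. Put $m=\lfloor d/2\rfloor$. Let $\gamma_1,\dots,\gamma_{2m+1}$ be anti-commuting self-adjoint unitaries on $\CM^{2^m}$, with $\gamma_i$ real for odd $i$ and imaginary for even $i$. For even $d$ the last one is the grading $\gamma_0:=\gamma_{2m+1}=\one\oplus(-\one)$. Fix $z\in\RM^d\setminus\Ll$. The Dirac phase $S$ is the self-adjoint unitary of multiplication by
$$
S(x)\;=\;\frac{1}{|x-z|}\sum_{i=1}^d (x_i-z_i)\,\gamma_i\,,\qquad x\in\Ll .
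$$
Both $S$ and the Hamiltonians are regarded as operators on $\Hh=\ell^2(\Ll)\otimes\CM^{2^m}\otimes\CM^n$.

Class A has no symmetry. In class AIII the Hamiltonian anti-commutes with the chiral symmetry $J=\one_{n/2}\oplus(-\one_{n/2})$. In the real classes $j\in\ZM_8$ it commutes with an anti-unitary $\mathfrak T$, or anti-commutes with an anti-unitary $\mathfrak P$, or both. Each of these is a fixed unitary on $\CM^n$ times the complex conjugation $\Cc$. Their squares $s_T,s_P$ are as follows, a blank meaning that the symmetry is absent:
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c}
$j$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
 & AI & BDI & D & DIII & AII & CII & C & CI\\ \hline
$s_T$ & $+1$ & $+1$ & & $-1$ & $-1$ & $-1$ & & $+1$\\
$s_P$ & & $+1$ & $+1$ & $+1$ & & $-1$ & $-1$ & $-1$
\end{tabular}
\end{center}
For odd $j$ the two operators commute and $J$ is a scalar multiple of $\mathfrak{TP}$. These four classes and AIII are the chiral ones.

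\begin{definition}
A flat Hamiltonian is a self-adjoint unitary $H$ on $\ell^2(\Ll)\otimes\CM^n$ which has the symmetries of the class $\sigma$ and for which $[H,S]$ is compact.
\end{definition}

Set $P=\frac12(\one-H)$ and $E=\frac12(\one+S)$. The Fredholm operator of a flat Hamiltonian is
\begin{enumerate}
\item[(a)] $F=PGP+\one-P$ for even $d$, where $S=\left(\begin{smallmatrix}0&G^*\\ G&0\end{smallmatrix}\right)$ in the grading $\gamma_0$;
\item[(b)] $F=EUE+\one-E$ for odd $d$ and chiral $\sigma$, where $H=\left(\begin{smallmatrix}0&U^*\\ U&0\end{smallmatrix}\right)$ in the grading $J$;
\item[(c)] $F=EHE+\one-E$ for odd $d$ and non-chiral $\sigma$.
\end{enumerate}
The \emph{integer cases} are class A in even dimension, class AIII in odd dimension, and $j-d\equiv0,4$ mod $8$. All of them are of type (a) or (b), and there
$$
\Ind_\sigma(F)\;=\;\dim\Ker(F)-\dim\Ker(F^*).
$$
The \emph{$\ZM_2$-cases} are $j-d\equiv1,2$ mod $8$, and there $\Ind_\sigma(F)=\dim\Ker(F)$ mod $2$. In all remaining cases the invariant is zero and there is nothing to prove.

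The real symmetries enter only through the next lemma, whose signs are checked in Appendix~\ref{sec:app}.

\begin{lemma}
\label{lem:theta}
In each $\ZM_2$-case there is an anti-unitary $\Theta$ on $\Hh$ with $\Theta^2=\one$ and
$$
\Theta S=(-1)^mS\,\Theta,\qquad \Theta H=-(-1)^mH\,\Theta .
$$
Moreover $\Theta\gamma_0=(-1)^m\gamma_0\Theta$ in case {\rm(a)}, and $\Theta J=-(-1)^mJ\Theta$ in case {\rm(b)}.
\end{lemma}

\section{Stability of the index pairing}
\label{sec:stab}

Given a flat Hamiltonian $H$, split the unitary $HS=A+\imath B$ into its real and imaginary parts,
$$
A=\tfrac12(HS+SH),\qquad B=\tfrac1{2\imath}[H,S].
$$
Then $A$ and $B$ are commuting self-adjoint operators, $A^2+B^2=\one$, and $B$ is compact. Conjugation by $H$ or by $S$ exchanges $HS$ and $SH$. Hence $H$ and $S$ commute with $A$ and anti-commute with $B$. Define a self-adjoint unitary, independent of $H$, by
$$
\Gamma=\imath\gamma_0S\ \text{ in case (a)},\qquad \Gamma=JS\ \text{ in case (b)},\qquad \Gamma=\one\ \text{ in case (c)}.
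$$
The operator $\gamma_0$, respectively $J$, anti-commutes with $A$ and $B$. So $\Gamma$ always commutes with $B$, and it anti-commutes with $A$ in cases (a) and (b). We study the eigenspaces
$$
\Ee_\pm(\lambda)\;=\;\Ker(B-\lambda)\cap\Ker(\Gamma\mp\one),
$$
which are finite-dimensional for $\lambda>0$.

\begin{lemma}
\label{lem:mult}
Let $0<\lambda<1$.
\begin{enumerate}
\item[(i)] $\dim\Ee_+(1)=\dim\Ker(F)$. In cases {\rm(a)} and {\rm(b)} also $\dim\Ee_-(1)=\dim\Ker(F^*)$.
\item[(ii)] In cases {\rm(a)} and {\rm(b)}, $\dim\Ee_+(\lambda)=\dim\Ee_-(\lambda)$.
\item[(iii)] In the $\ZM_2$-cases, $\dim\Ee_+(\lambda)$ is even.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
(i) Let $Q=P$ in case (a) and $Q=E$ otherwise, and put $\Nn=\Ker(A)\cap\Ran(Q)$. On $\Ran(Q)$ the operator $A$ acts as $-PSP$, respectively $EHE$. Thus $\Nn=\Ker(F)$ in case (c). In cases (a) and (b) one has $\Nn=\Ker(F)\oplus\Ker(F^*)$, the two summands being the parts of $\Nn$ on which $\gamma_0$, respectively $J$, equals $+1$ and $-1$.

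Since $\Ker(A)=\Ker(\one-B^2)$, $AQ=QA$ and $BQ=(\one-Q)B$, the maps
$$
\one+B:\ \Nn\to\Ker(B-\one),\qquad Q:\ \Ker(B-\one)\to\Nn
$$
are inverse to each other. This settles case (c). For the other two it remains to compare gradings. Let $v\in\Nn$. In case (b), $\Gamma v=Jv$, so $\Gamma(\one+B)v=(\one+B)Jv$. In case (a), the relation $SH=A-\imath B$ gives $S=\imath B$ on $\Nn$. Hence $\Gamma v=-\imath S\gamma_0v=B\gamma_0v$ and $\Gamma(\one+B)v=(\one+B)\gamma_0v$.

(ii) On $\Ker(B-\lambda)$ the operator $A$ is invertible, because $A^2=1-\lambda^2$ there, and it anti-commutes with $\Gamma$.

(iii) By Lemma~\ref{lem:theta}, $\Theta$ anti-commutes with $HS$ and $SH$. Being anti-linear, it therefore anti-commutes with $A$ and commutes with $B$. In cases (a) and (b) the same lemma gives $\Theta\Gamma=-\Gamma\Theta$. In all three cases, then, $A\Theta$ commutes with $B$ and $\Gamma$. It restricts to an anti-linear map of $\Ee_+(\lambda)$ with
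$$
(A\Theta)^2=-A^2=\lambda^2-1<0 .
$$
If $W$ is the matrix of this map in some basis, then $W\overline W=(\lambda^2-1)\one$. Taking determinants shows that the dimension is even.
\hfill $\Box$

\begin{proposition}
\label{prop:stab}
Let $H,H'$ be flat Hamiltonians with associated operators $B,F$ and $B',F'$. If
$$
\norm{B-B'}\;<\;\dist(\mu,\Spec(B))
$$
for some $\mu\in(0,1)$, then $\Ind_\sigma(F)=\Ind_\sigma(F')$.
\end{proposition}

\noindent{\bf Proof.}
Let $N_\pm=\sum_{\lambda>\mu}\dim\Ee_\pm(\lambda)$. By Lemma~\ref{lem:mult}, $\Ind_\sigma(F)$ equals $N_+-N_-$ in the integer cases and $N_+$ mod $2$ in the $\ZM_2$-cases. The same holds for $H'$. The operators on the line segment from $B$ to $B'$ are compact and self-adjoint, commute with $\Gamma$, and do not have $\mu$ in their spectrum. So in each eigenspace of $\Gamma$ the number of eigenvalues above $\mu$ is constant along the segment.
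\hfill $\Box$

\vspace{.2cm}

Since $B$ is compact, some $\mu\in(0,1)$ lies outside its spectrum. The invariant is therefore a locally constant function of $B$ in the operator norm. No bound on $\norm{H-H'}$ is required.

\section{Mobility-gapped random families}
\label{sec:mbg}

We now assume the hypotheses of Theorem~\ref{th:main} and write $H_\omega(t)=\sgn(h_\omega(t))$. Put $p=d+1$. Uniform discreteness gives $c_0:=\sup_{u\in\RM^d}\sum_{x\in\Ll}\langle x-u\rangle^{-p}<\infty$, so the Schur test yields
\begin{equation}
\label{eq:schur}
\norm{K}\;\leq\; c_0\,\sup_{x,y}\,\langle x-y\rangle^{p}\norm{K_{xy}} .
\end{equation}
In particular, $M:=\sup_{t,\omega}\norm{h_\omega(t)}$ is finite by (i).

\begin{lemma}
\label{lem:decay}
For each $k\in\NM$ there is a constant $C_k$ with $\EM\norm{H(t)_{xy}}\leq C_k\langle x-y\rangle^{-k}$ for all $t,x,y$.
\end{lemma}

\noindent{\bf Proof.}
We omit $t$. For $\eta>0$ let
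$$
g(\eta)=h(h^2+\eta^2)^{-1}=\tfrac12\big((h-\imath\eta)^{-1}+(h+\imath\eta)^{-1}\big).
$$
The spectral theorem gives $H_{xy}=\frac2\pi\int_0^\infty g(\eta)_{xy}\,{\rm d}\eta$ and $\norm{g(\eta)}\leq b(\eta):=\min(\eta^{-1},M\eta^{-2})$. Fix a small $\delta$ with $[-2\delta,2\delta]\subset\Delta$, so that \eqref{eq:fm} applies to all $\zeta=\pm\imath\eta$. By the Cauchy-Schwarz inequality,
$$
\EM\norm{g(\eta)_{xy}}\;\leq\; b(\eta)^{1-\frac\nu2}\big(\EM\norm{g(\eta)_{xy}}^{\nu}\big)^{\frac12}
\;\leq\; b(\eta)^{1-\frac\nu2}\,(2a_{2k}(\delta))^{\frac12}\,\langle x-y\rangle^{-k}.
$$
The function $b^{1-\nu/2}$ is integrable on $(0,\infty)$ because $0<\nu<1$.
\hfill $\Box$

\vspace{.2cm}

To pass from matrix elements to the norm of the commutator we use the weighted sum
$$
w(K)\;=\;\sum_{x,y\in\Ll}\langle x-z\rangle^{-p}\,\langle x-y\rangle^{p(p+1)}\,\norm{K_{xy}} .
$$

\begin{lemma}
\label{lem:comm}
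There is a constant $c$ such that $\norm{[K,S]}^p\leq c\,w(K)$ for every operator $K$ on $\ell^2(\Ll)\otimes\CM^n$ with $\norm{K}\leq2$. If $\norm{K}\leq1$ and $w(K)<\infty$, then $[K,S]$ is compact.
\end{lemma}

\noindent{\bf Proof.}
By the Clifford relations, $\norm{S(x)-S(y)}$ is the distance between the unit vectors in the directions $x-z$ and $y-z$. Hence
$$
\norm{S(x)-S(y)}\;\leq\;2\min\Big(1,\frac{|x-y|}{|x-z|}\Big)\;\leq\;3\,\frac{\langle x-y\rangle}{\langle x-z\rangle}.
$$
The entries of $[K,S]$ are $(S(y)-S(x))\otimes K_{xy}$, so \eqref{eq:schur} gives
$$
\norm{[K,S]}^p\;\leq\;(3c_0)^p\sup_{x,y}\,\langle x-z\rangle^{-p}\langle x-y\rangle^{p(p+1)}\norm{K_{xy}}^p\;\leq\;(6c_0)^p\,w(K).
$$
For the second claim let $\pi_R$ be the projection onto the sites with $|x|\leq R$. Then $w(K-\pi_RK\pi_R)\to0$ as $R\to\infty$. Thus $[K,S]$ is the norm limit of the finite-rank operators $[\pi_RK\pi_R,S]$.
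\hfill $\Box$

\vspace{.2cm}

\noindent{\bf Proof (of Theorem~\ref{th:main}).}
By Lemma~\ref{lem:decay} with $k=p(p+2)$, the terms of the series $\EM\,w(H(t))$ are bounded, uniformly in $t$, by the summable function
\begin{equation}
\label{eq:majorant}
C_k\,\langle x-z\rangle^{-p}\langle x-y\rangle^{-p}.
\end{equation}
Together with Lemma~\ref{lem:comm}, (iv) and (v), this shows that $H_\omega(t)$ is almost surely a flat Hamiltonian. Its invariant is measurable in $\omega$, being a locally constant function of a random variable $B_\omega(t)$ with values in the separable space of compact operators.

Let $t_l\to t_0$ and abbreviate $h_l=h_\omega(t_l)$, and likewise $H_l,B_l,F_l$, including $l=0$. As the sequence is arbitrary, it suffices to prove \eqref{eq:main} along a subsequence. By (ii) and a diagonal argument we may assume that, almost surely, $(h_l)_{xy}\to(h_0)_{xy}$ for all $x,y$. By (i) and dominated convergence, $h_l\to h_0$ on finitely supported vectors, and hence strongly since $\norm{h_l}\leq M$. Polynomial approximation on $[-M,M]$ gives $|h_l|\to|h_0|$ strongly. Therefore
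$$
(H_l-H_0)\,h_0\;=\;H_l(h_0-h_l)+|h_l|-|h_0|\;\longrightarrow\;0\qquad\text{strongly}.
$$
By (iv), $h_0$ has dense range. So almost surely $H_l\to H_0$ strongly, and $\EM\norm{(H_l-H_0)_{xy}}\to0$ for all $x,y$ by bounded convergence. Lemma~\ref{lem:comm} and dominated convergence, with twice \eqref{eq:majorant} as majorant, now give
$$
\EM\norm{B_l-B_0}^p\;\leq\; c\;\EM\,w(H_l-H_0)\;\longrightarrow\;0 .
$$
Along a further subsequence, $\norm{B_l-B_0}\to0$ almost surely. By Proposition~\ref{prop:stab}, almost surely $\Ind_\sigma(F_l)=\Ind_\sigma(F_0)$ for all large $l$. Hence $\PM(\Ind_\sigma(F_l)\neq\Ind_\sigma(F_0))\to0$, which proves \eqref{eq:main}.

Finally, $|\PM(\Ind_\sigma(F_\omega(t))=q)-\PM(\Ind_\sigma(F_\omega(t_0))=q)|$ is at most the probability in \eqref{eq:main}.
\hfill $\Box$

\appendix

\section{Clifford matrices and the anti-unitary symmetry}
\label{sec:app}

\noindent{\bf Proof (of Lemma~\ref{lem:theta}).}
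Let $\Sigma=\gamma_2\gamma_4\cdots\gamma_{2m}$ be the product of the imaginary generators, with $\Sigma=1$ if $m=0$. The anti-commutation relations give
$$
\Sigma\,\overline{\gamma_i}\,\Sigma^*=(-1)^m\gamma_i\quad(1\leq i\leq 2m+1),\qquad
\Sigma\overline\Sigma=(-1)^m\Sigma^2=(-1)^{m(m+1)/2}.
$$
In a $\ZM_2$-case, $j$ is one of $2m+1,2m+2,2m+3$ modulo $8$. By the table in Section~\ref{sec:index}, these three classes have a symmetry $\mathfrak R=R\,\Cc$ in common:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$m$ mod $4$ & $0$ & $1$ & $2$ & $3$\\ \hline
$j$ & $1,2,3$ & $3,4,5$ & $5,6,7$ & $7,0,1$\\
$\mathfrak R$ & $\mathfrak P$ & $\mathfrak T$ & $\mathfrak P$ & $\mathfrak T$\\
$\mathfrak R^2$ & $+1$ & $-1$ & $-1$ & $+1$\\
$s_Ts_P$ for $j\equiv2m+3$ & $-1$ & $+1$ & $-1$ & $+1$
\end{tabular}
\end{center}
Thus $\mathfrak RH=-(-1)^mH\mathfrak R$ and $R\overline R=\mathfrak R^2=\Sigma\overline\Sigma$. The operator $\Theta=(\Sigma\otimes R)\,\Cc$ therefore squares to $\one$ and satisfies the stated relations with $S$, $H$ and $\gamma_0$.

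In case (b) both $d$ and $j$ are odd, so $j\equiv2m+3$. Write $J=\alpha\,\mathfrak{TP}$ with $|\alpha|=1$. From $J^2=\one$ one gets $\overline\alpha=s_Ts_P\,\alpha$. As $\mathfrak R$ is anti-linear and commutes with $\mathfrak{TP}$, it follows that $\Theta J=s_Ts_P\,J\Theta$. The last row of the table shows $s_Ts_P=-(-1)^m$.
\hfill $\Box$

\end{document}
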